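\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}

\title{Shortest barriers for flat convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A \textit{barrier}, or \textit{opaque set}, for a planar convex body $K$ is a countable collection of rectifiable curves that meets every line intersecting $K$. Let $K$ be bounded by a segment and a convex arc whose chords make angles at most $10^{-8}$ with this segment. We prove that no barrier for $K$, connected or not, is shorter than the arc. In particular, the two shorter sides of a sufficiently obtuse triangle form a shortest barrier.

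To our knowledge, these are the first convex bodies for which the opaque set problem is solved exactly. We also prove that Jones's half-perimeter bound is not sharp for any convex body, which settles the case of triangles left open by Kawamura, Moriyama, Otachi, and Pach.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\mathbb R^2$ be a convex body, that is, a compact convex set with non-empty interior. A countable collection of rectifiable curves is called a \textit{barrier} for $K$ if it meets every line that intersects $K$. Its \textit{length} is the sum of the lengths of the curves, which need neither lie in $K$ nor form a connected set. The problem of finding a shortest barrier goes back to Mazurkiewicz~\cite{Maz} and Bagemihl~\cite{Bag}; see~\cite{DJP, PBTW} for its history. The basic lower bound~\cite{Jones} follows from Crofton's formula.

\begin{theorem}[Jones, 1964]
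Every barrier for a convex body $K$ has length at least $\frac12\per K$.
\end{theorem}

This bound has been hard to improve. Kawamura, Moriyama, Otachi, and Pach~\cite{KMOP} showed that it is not sharp unless $K$ is a triangle. For the unit square they raised it from $2$ to $2.00002$, while the best known barrier has length about $2.639$. Izumi~\cite{Izumi} obtained $3/2+5\cdot10^{-13}$ for the unit equilateral triangle, where the expected answer is $\sqrt3$. Steinerberger~\cite{Ste} proved a stability version of Jones's bound, and Kiderlen and Pausinger~\cite{KP} found further small improvements for the square and the disk. As far as we know, the minimum length of a barrier has not been determined for any convex body. In this note we determine it for an infinite-dimensional family of bodies.

Call a convex body \textit{flat} if its boundary consists of a segment $AB$ and an arc from $A$ to $B$ all of whose chords make angles at most $\gamma:=10^{-8}$ with the line $AB$. Examples are thin circular segments and triangles with an angle at least $\pi-\gamma$. The arc is a barrier, because it is connected and its convex hull is the whole body.

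\begin{theorem}\label{theorem:main}
Every barrier for a flat convex body is at least as long as its arc.
\end{theorem}

The same tool removes the exception from the theorem of~\cite{KMOP}. The new cases of the next statement are the non-equilateral triangles.

\begin{theorem}\label{theorem:strict}
For every convex body $K$ there is $\varepsilon>0$ such that every barrier for $K$ has length at least $\frac12\per K+\varepsilon$.
\end{theorem}

Under point--line duality, a barrier becomes a covering by plank-like regions, so the methods of plank problems apply. We use the idea behind Polyanskii's cap covering theorem~\cite{Pol}, which he traces to Balitskiy~\cite{Bal}: Bang's lemma~\cite{Bang} is applied at all points at once, by means of the farthest point Voronoi diagram of the Bang set. We build this diagram for the projection of a family of segments and follow it as the direction of projection turns. This shows that two families facing each other block many common lines, with a bound that is linear in the size of each family. Linearity is what makes an exact result possible.

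Two other ideas are borrowed. Improving Jones's bound by counting the lines that are blocked twice is the approach of~\cite{KMOP}. Converting crossings into overlap by first spreading a family out to bounded multiplicity is the flattening method that Bakaev and Yehudayoff~\cite{BY} devised for Bezdek's annulus conjecture. Our Lemma~\ref{lemma:overlap} is an estimate of their type, with the spreading done by Bang's lemma.

\section{Straightening barriers instead of connecting them}

A \textit{family} is a finite collection of non-vertical segments, counted with multiplicity and oriented from left to right. A \textit{part} of a family is obtained by subdividing its segments and keeping some of the pieces. Parts are \textit{disjoint} if they share no piece, and $X\cap U$ denotes the part of $X$ lying in a set $U$. The \textit{mass} of $X$ is $\nu(X)=\int_X dx$. A segment is \textit{gentle} if its slope is at most $1/8$ in absolute value, and \textit{steep} otherwise.

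For $\sigma\in[-1,1]$, put $\pi_\sigma(x,y)=x-\sigma y$, and let $N_X(t,\sigma)$ be the number of segments of $X$ meeting the line $\{\pi_\sigma=t\}$. Thus $\int N_X(t,\sigma)\,dt=\int_X|dx-\sigma\,dy|$. Define the \textit{overlap} of $X$ by
\[
\ov(X)=\int_{-1}^1\int_{\mathbb R}\big(N_X(t,\sigma)-1\big)_+\,dt\,d\sigma .
\]
For pairwise disjoint parts $X_1,X_2,\dots$ of $X$, we clearly have
\begin{equation}\label{eq:additive}
\sum_k\ov(X_k)\le \ov(X).
\end{equation}
Both theorems rest on the following estimate.

\begin{lemma}\label{lemma:overlap}
Let $S$ and $T$ be families of gentle segments, let $m=\nu(S)>0$, and let $V>0$. If
\[
|x-x'|+m\le y'-y\le V\quad\text{for all }(x,y)\in S\text{ and }(x',y')\in T,
\]
then $\ov(S\cup T)\ge m\,\nu(T)/(2V)$. The same holds with $y-y'$ in place of $y'-y$.
\end{lemma}

\begin{proof}
The second claim follows from the first by reflection. Let the $i$-th segment of $S$, $i\in[n]$, have midpoint $(x_i,y_i)$ and vector $(a_i,b_i)$, so that $|b_i|\le a_i/8$. Its image under $\pi_\sigma$ is the interval with center $c_i=x_i-\sigma y_i$ and length $w_i=a_i-\sigma b_i>0$. For $I\subseteq[n]$ and $s\in\mathbb R$, put
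\[
w_I=\sum_{i\in I}w_i,\qquad \Phi_I(s)=\frac12(s+w_I)^2-\sum_{i\in I}w_ic_i,\qquad \Phi(s)=\max_{I}\Phi_I(s).
\]
The points $-w_I$ form a translate of the Bang set $\{\sum\pm w_i/2\}$, and the sets $\{\Phi_I=\Phi\}$ are the cells of its weighted farthest point Voronoi diagram.

\begin{lemma}[Bang's Lemma]\label{lemma:bang}
If $\Phi_I(s)=\Phi(s)$ and $t=s+w_I$, then $c_i+w_i/2\le t$ for $i\in I$, and $c_i-w_i/2\ge t$ for $i\notin I$.
\end{lemma}
\begin{proof}
For $i\in I$, we have $0\le\Phi_I(s)-\Phi_{I\setminus\{i\}}(s)=w_i(t-w_i/2-c_i)$. For $i\notin I$, we have $0\le \Phi_I(s)-\Phi_{I\cup\{i\}}(s)=w_i(c_i-w_i/2-t)$.
\end{proof}

The function $\Phi(s)-s^2/2$ is convex and piecewise linear, with slope increasing from $0$ to $w_{[n]}$. Hence every $t$ is a subgradient of $\Phi$ at exactly one point $s=s(t,\sigma)$. This point is the unique maximizer of $ts-\Phi(s)$, so it depends continuously on $(t,\sigma)$. Let $M_\sigma$ be the union of the open intervals $(\Phi'_-(s),\Phi'_+(s))$ over the kinks $s$ of $\Phi$. Its measure is $|M_\sigma|=w_{[n]}$. There are two cases.

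If $t\notin M_\sigma$, then $t=s+w_I$ for some $I$ with $\Phi_I(s)=\Phi(s)$. By Lemma~\ref{lemma:bang}, the point $t$ is interior to none of the projected segments. Thus $M_\sigma$ covers $\pi_\sigma(S)$ up to finitely many points.

If $t\in M_\sigma$, then $s+w_I<t<s+w_{I'}$, where $\Phi_I(s)=\Phi_{I'}(s)=\Phi(s)$. By Lemma~\ref{lemma:bang}, we have $I\subset I'$, and the projected segments indexed by $J=I'\setminus I$ lie in $[s+w_I,s+w_{I'}]$. The equation $\Phi_I(s)=\Phi_{I'}(s)$ says that the midpoint of this interval is $c_J:=\sum_{i\in J}w_ic_i/w_J$. Therefore
\begin{equation}\label{eq:block}
s=c_J-w_I-w_J/2\qquad\text{and}\qquad |c_i-c_J|\le w_J/2\ \text{ for }i\in J.
\end{equation}

Fix a point $q=(x',y')\in T$, and let $\tau(q)$ be the measure of the set of $\sigma\in[-1,1]$ with $\pi_\sigma(q)\in M_\sigma$. To bound it, consider the continuous function
\[
g(\sigma)=\pi_\sigma(q)-s(\pi_\sigma(q),\sigma).
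\]
At each $\sigma$, it equals one of the finitely many rational functions $w_I$ and $\pi_\sigma(q)-c_J+w_I+w_J/2$, according to the two cases above. Two of these either coincide or agree at finitely many points. So $g$ is piecewise smooth, and outside a finite set its derivative is that of the function representing it. In the first case, $|g'|\le\sum|b_i|\le m/8$. In the second case,
\[
g'=\frac1{w_J}\sum_{i\in J}w_i(y_i-y')+\frac1{w_J}\sum_{i\in J}b_i(c_i-c_J)-\sum_{i\in I}b_i-\frac12\sum_{i\in J}b_i,
\]
and \eqref{eq:block} gives $|g'|\le V+m/8$.

For $\sigma=1$, the point $t=\pi_\sigma(q)$ satisfies $t\le c_i-m$ for all $i$. Since $w_I\le 9m/8$, we get
\[
\Phi_I(t)-\Phi_\emptyset(t)=\sum_{i\in I}w_i(t+w_I/2-c_i)\le0\quad\text{for all }I.
\]
Hence $s(t,1)=t$ and $g(1)=0$. For $\sigma=-1$, we have $t\ge c_i+m$ for all $i$. At $s=t-w_{[n]}$,
\[
\Phi_{[n]\setminus J}(s)-\Phi_{[n]}(s)=\sum_{i\in J}w_i(c_i+w_J/2-t)\le0\quad\text{for all }J.
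\]
Hence $g(-1)=w_{[n]}\ge7m/8$. Integrating $|g'|$, we obtain $7m/8\le m/4+V\tau(q)$, that is, $\tau(q)\ge 5m/(8V)$.

Finally, $|\pi_\sigma(S\cup T)|\le w_{[n]}+|\pi_\sigma(T)\setminus M_\sigma|$. Consequently,
\[
\ov(S\cup T)\ge\int_{-1}^1\int_{T\cap\pi_\sigma^{-1}(M_\sigma)}(dx-\sigma\,dy)\,d\sigma\ge\frac78\int_T\tau\,dx\ge\frac{35}{64}\cdot\frac{m\,\nu(T)}V .\qedhere
\]
\end{proof}

The next lemma is a version of a standard reduction; compare~\cite{DJP, KMOP}.

\begin{lemma}\label{lemma:finite}
If $K$ has a barrier of length $\ell$, then for every $\ell'>\ell$ it has a barrier that is a family of length less than $\ell'$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. We replace the $i$-th curve $C_i$ by a connected finite union of segments $\Pi_i$ such that $\len\Pi_i\le(1+\varepsilon)\len C_i+2^{-i}\varepsilon$ and $C_i$ lies in the interior of $\conv\Pi_i$. If $C_i$ lies in a line, take a slightly longer segment with short crossbars at its ends. Otherwise, take a fine inscribed polygonal line and dilate it by $1+\varepsilon$ about an interior point of $\conv C_i$.

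The lines meeting the interior of $\conv\Pi_i$ form an open set, and they all meet $\Pi_i$. Since the set of lines meeting $K$ is compact, finitely many $\Pi_i$ form a barrier. It remains to replace each vertical segment by a slightly longer path of two non-vertical segments.
\end{proof}

Now let $K$ contain the points $A=(0,0)$ and $B=(L,0)$, where $L>0$, and let a family $\Gamma$ be a barrier for $K$. Denote by $\lambda$ the total length of its steep segments, and put
\[
\eta_\sigma=\int_\Gamma|dx-\sigma\,dy|-L,\qquad e=\eta_0+\lambda .
\]
Since $\pi_\sigma(\Gamma)\supseteq[0,L]$, we have $\eta_\sigma\ge0$. The identity $|a-\sigma b|+|a+\sigma b|=2\max(|a|,|\sigma b|)$ gives $\eta_\sigma+\eta_{-\sigma}\le 2e$. Also, $0\le\eta_\sigma\le\eta_0-\sigma\int_\Gamma dy+2\lambda$. Hence
\begin{equation}\label{eq:excess}
0\le\eta_\sigma\le2e,\qquad\int_{-1}^1\eta_\sigma\,d\sigma\le2e,\qquad\Big|\int_\Gamma dy\Big|\le2e .
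\end{equation}

We straighten $\Gamma$ by adding up its vectors from left to right. For $\xi\in\mathbb R$, put
\[
Z(\xi)=(Z_1(\xi),Z_2(\xi))=\int_{\Gamma\cap\{x\le\xi\}}(dx,dy).
\]
This is a continuous curve that starts at $A$ and is constant for large negative and for large positive $\xi$. The function $Z_1$ is non-decreasing, and $\xi\le Z_1(\xi)\le\xi+\eta_0$ for $\xi\in[0,L]$. The following theorem says that $Z$ reaches almost as high as $K$ does.

\begin{theorem}\label{theorem:straight}
Suppose that $e>0$. If $f(x,y)=y-\mu x$ with $|\mu|\le1/8$, then
\[
\max_\xi f(Z(\xi))\ge\max_Kf-10^5e .
\]
\end{theorem}

\begin{proof}[Theorem~\ref{theorem:straight} implies Theorem~\ref{theorem:main}]
Let $K$ be flat, with its arc above the segment $AB$. By Lemma~\ref{lemma:finite}, it suffices to consider a barrier $\Gamma$ that is a family. Adding an arbitrarily short steep segment, we may assume that $e>0$.

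Let $A=v_0,v_1,\dots,v_n=B$ be the vertices of a polygonal line $\Pi$ inscribed in the arc, no three of them collinear. It is enough to show that $\len\Gamma\ge\len\Pi$. Let $u_j=(\cos\theta_j,\sin\theta_j)$ be the direction of $v_j-v_{j-1}$, so that $\gamma\ge\theta_1>\dots>\theta_n\ge-\gamma$. For $j<n$, we have
\[
u_j-u_{j+1}=\beta_j(-\mu_j,1),\quad\text{where}\quad\beta_j=\sin\theta_j-\sin\theta_{j+1}>0,\quad\mu_j=\tan\frac{\theta_j+\theta_{j+1}}2 .
\]
Note that $\sum\beta_j\le2\gamma$. Put $f_j(x,y)=y-\mu_jx$. Choose $\xi_0<\xi_n$ so that $\Gamma$ lies in the strip $\xi_0\le x\le\xi_n$. For $0<j<n$, let $\xi_j$ be the smallest maximizer of $f_j\circ Z$ on $[\xi_0,\xi_n]$. The function $(f_{j+1}-f_j)\circ Z=(\mu_j-\mu_{j+1})Z_1$ is non-decreasing, and so $\xi_0\le\xi_1\le\dots\le\xi_n$.

A steep segment makes an angle larger than $0.124$ with every $u_j$, and $\cos0.124<1-1/150$. Therefore
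\[
\len\Gamma-\frac\lambda{150}\ge\sum_{j=1}^n\langle u_j,Z(\xi_j)-Z(\xi_{j-1})\rangle=\sum_{j=1}^{n-1}\beta_jf_j(Z(\xi_j))+\langle u_n,Z(\xi_n)\rangle .
\]
The same summation by parts gives $\len\Pi=\sum_{j<n}\beta_jf_j(v_j)+\langle u_n,B\rangle$. By Theorem~\ref{theorem:straight}, we have $f_j(Z(\xi_j))\ge f_j(v_j)-10^5e$. Moreover, $Z(\xi_n)-B=(\eta_0,\int_\Gamma dy)$, so \eqref{eq:excess} yields $\langle u_n,Z(\xi_n)-B\rangle\ge\eta_0/2-2\gamma e$. Altogether,
\[
\len\Gamma-\len\Pi\ge\frac\lambda{150}+\frac{\eta_0}2-2\gamma(10^5+1)e\ge\Big(\frac1{150}-0.0021\Big)e>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:straight}]
Let $\widehat\Gamma$ consist of $\Gamma$ and the two rays $(-\infty,0]$ and $[L,\infty)$ of the $x$-axis. Let $G$ be the gentle part of $\widehat\Gamma$, including the rays. The definitions above extend to $\widehat\Gamma$ without change. We have $N_{\widehat\Gamma}\ge1$ everywhere and $\int(N_{\widehat\Gamma}-1)\,dt=\eta_\sigma$. Hence
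\begin{equation}\label{eq:strip}
\ov(\widehat\Gamma)\le2e\qquad\text{and}\qquad|U|-e\le\nu\big(G\cap(U\times\mathbb R)\big)\le|U|+e
\end{equation}
for every finite union $U$ of bounded intervals. For a point $P=(\xi,y_P)$, consider the double cone
\[
W_P=\{(x,y):|y-y_P|\ge16|x-\xi|\}.
\]

First, we show that for every $\xi\in[0,L]$ there is a point $P=P(\xi)=(\xi,y_P)$ with
\begin{equation}\label{eq:pivot}
\nu(G\cap W_P)\le400e .
\end{equation}
Put $H_k=130e\cdot2^{r-k}$ for $0\le k\le r$ and $y_0=0$, where $r\ge1$ is so large that $\Gamma$ lies in the box $Q_0$ defined below. We choose numbers $y_1,\dots,y_r$ one by one and set
\[
Q_k=\{|x-\xi|\le H_k,\ |y-y_k|\le4H_k\},\qquad G_k=G\cap Q_0\cap\dots\cap Q_k .
\]
For $k<r$, the family $G_k$ splits into four parts:
\begin{itemize}
\item the part $R_k$ where $|x-\xi|>H_k/2$;
\item the part $T_k^+$ where $|x-\xi|\le H_k/2$ and $y>y_{k+1}+2H_k$;
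\item the part $T_k^-$ where $|x-\xi|\le H_k/2$ and $y<y_{k+1}-2H_k$;
\item the family $G_{k+1}$.
\end{itemize}
We maintain the bound $\sum_{j<k}\nu(T_j^+\cup T_j^-)\le128e$, which is trivial for $k=0$.

Suppose that it holds for some $k<r$. Every piece of $G$ in the strip $|x-\xi|\le H_k$ belongs to $G_k$ or to some $T_j^\pm$ with $j<k$. Since $H_k\ge260e$, it follows from \eqref{eq:strip} that
\[
\nu(R_k)\ge H_k-129e\ge H_k/2 .
\]
Order the points of $R_k$ by height. Let $S_k^-$ and $S_k^+$ be its lowest and its highest part of mass $H_k/4$, chosen to be disjoint, and let $y_{k+1}$ be the largest height in $S_k^-$. Lemma~\ref{lemma:overlap} applies to the pairs $(S_k^-,T_k^+)$ and $(S_k^+,T_k^-)$ with $m=H_k/4$ and $V=8H_k$. Indeed, within each pair the horizontal distances are at most $3H_k/2$, and the vertical distances lie between $2H_k$ and $8H_k$. Thus
\[
\nu(T_k^\pm)\le64\ov(S_k^\mp\cup T_k^\pm).
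\]
The parts $S_j^\mp\cup T_j^\pm$ with $j\le k$ are pairwise disjoint. So \eqref{eq:additive} and \eqref{eq:strip} give the required bound for $k+1$.

Put $y_P=y_r$. For each $k<r$, this is the height of a point of $Q_k$. Therefore every point of $R_k$ satisfies $|y-y_P|\le8H_k<16|x-\xi|$ and lies outside $W_P$. The parts of the rays outside $Q_0$ also miss $W_P$. Hence $G\cap W_P$ is contained in the union of $G_r$ and the parts $T_k^\pm$, and its mass is at most $261e+128e$. This proves \eqref{eq:pivot}.

Next, we show that $P(\xi)$ is close to $Z(\xi)$. Take $\sigma=1/16$, $t=\pi_\sigma(P)=\xi-\sigma y_P$, and a large number $R$. By \eqref{eq:excess},
\[
t+R\le\int_{\widehat\Gamma\cap\{-R\le\pi_\sigma\le t\}}|dx-\sigma\,dy|\le t+R+2e .
\]
On the other hand,
\[
\int_{\widehat\Gamma\cap\{-R\le x\le\xi\}}(dx-\sigma\,dy)=R+Z_1(\xi)-\sigma Z_2(\xi).
\]
The two integrands agree on $G$, and the two domains of integration differ only inside $W_P$. So the gentle contributions to the two integrals differ by at most $(1+1/128)\,400e$, and the steep ones differ by at most $3e$. Together with $|Z_1(\xi)-\xi|\le e$, this gives $\sigma|Z_2(\xi)-y_P|\le410e$. Consequently,
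\begin{equation}\label{eq:close}
|f(P(\xi))-f(Z(\xi))|\le7000e\quad\text{for all }\xi\in[0,L].
\end{equation}

Finally, put $h=\max_Kf$ and $\delta=h-\max_\xi f(Z(\xi))$, and suppose that $\delta>10^5e$. We claim that the band
\[
E=\{h-\delta/4\le f\le h\}
\]
contains too little of $\Gamma$. By \eqref{eq:close}, the depth $D(\xi)=h-f(P(\xi))$ is at least $3\delta/4$ for all $\xi\in[0,L]$. Starting from $\xi_1=0$, cover $[0,L]$ by finitely many consecutive intervals $U_j=[\xi_j,\xi_j+D(\xi_j)/64)$ with $\xi_j\in[0,L]$.

Fix $j$, and write $P=P(\xi_j)$ and $D=D(\xi_j)$. We have $|U_j|=D/64>1000e$. By \eqref{eq:strip} and \eqref{eq:pivot}, there is a part $S_j$ of $G$ of mass $D/128$ that lies over $U_j$ and outside $W_P$. Its points satisfy $|y-y_P|\le D/4$. Let $T_j$ be the part of $G\cap E$ lying over $U_j$. As $\delta/4\le D/3$, its points satisfy
\[
2D/3-D/512\le y'-y_P\le D+D/512 .
\]
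Thus the vertical distances from $S_j$ to $T_j$ lie between $D/3$ and $2D$, while the horizontal distances are at most $D/64$. Lemma~\ref{lemma:overlap} with $m=D/128$ and $V=2D$ gives $\nu(T_j)\le512\ov(S_j\cup T_j)$.

The intervals $U_j$ are disjoint, so $\sum_j\nu(T_j)\le1024e$ by \eqref{eq:additive} and \eqref{eq:strip}. The mass of $\Gamma$ outside the strip $0\le x\le L$ is at most $\eta_0$. Hence the gentle part of $\Gamma\cap E$ has mass at most $1025e$.

Since $Z$ starts at $A$, we have $f(A)\le h-\delta$. Therefore every line $\{f=\mathrm{const}\}$ in $E$ intersects $K$, and so it meets $\Gamma$. It follows that
\[
\frac\delta4\le\int_{\Gamma\cap E}|dy-\mu\,dx|\le\frac14\cdot1025e+2\lambda\le259e,
\]
which contradicts $\delta>10^5e$.
\end{proof}

The second theorem follows from Lemma~\ref{lemma:overlap} by compactness.

\begin{proof}[Proof of Theorem~\ref{theorem:strict}]
Suppose the contrary. By Lemma~\ref{lemma:finite}, there are families $\Gamma_k$ that are barriers for $K$ and satisfy $\len\Gamma_k\to\frac12\per K$. Let $N_k$ count the segments of $\Gamma_k$ meeting a given line, and let $\chi$ be the indicator of the set of lines meeting $K$. Normalize the motion-invariant measure on lines so that Crofton's formulas read $\int N_k=2\len\Gamma_k$ and $\int\chi=\per K$. Since $N_k\ge\chi$, we obtain
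\begin{equation}\label{eq:waste}
\int(N_k-1)_+\to0\qquad\text{and}\qquad\int(1-\chi)N_k\to0 .
\end{equation}

Regard the length on $\Gamma_k$ as a measure on pairs (point, unoriented direction). Given a neighborhood of $K$, the lines that pass through a point outside it and miss $K$ fill an angle bounded from below. So the second relation in \eqref{eq:waste} shows that the length of $\Gamma_k$ outside this neighborhood tends to zero. Passing to a subsequence, we may assume that the measures converge weakly to a non-zero measure $\rho$ supported over $K$. It has two properties.

First, $\rho$ gives no mass to the pairs over a single point. Indeed, by Crofton's formula and \eqref{eq:waste}, the length of $\Gamma_k$ in a disk of radius $r$ is at most $\pi r+o(1)$.

Second, $\rho$ is not supported over a line $l$. Otherwise, choose a disk in $K$ at positive distance from $l$. The lines that meet this disk and are almost parallel to $l$ have positive measure and miss a neighborhood of $l\cap K$. They would all be blocked by a part of $\Gamma_k$ whose length tends to zero, which is impossible.

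We claim that the support of $\rho$ contains pairs $(p,\alpha)$ and $(q,\beta)$ such that $p\ne q$ and neither $\alpha$ nor $\beta$ is parallel to $pq$. Suppose not. Take any $(p,\alpha)$ in the support. By the second property, the support contains a pair $(q,\beta)$ with $q$ off the line through $p$ in direction $\alpha$. By the first property, it contains pairs $(p_i,\alpha_i)\to(p,\alpha)$ with $p_i\ne p$. For large $i$, the direction $\alpha_i$ is not parallel to $p_iq$. Hence $\beta$ is parallel to both $pq$ and $p_iq$, and so $p_i$ lies on the line $pq$. But then $(p,\alpha)$ and $(p_i,\alpha_i)$ have the required property for large $i$, a contradiction.

Choose affine coordinates in which $p=(0,0)$, $q=(0,1)$, and both $\alpha$ and $\beta$ have slopes less than $1/8$ in absolute value. There is $m\in(0,1/2]$ such that, for all large $k$, the family $\Gamma_k$ has gentle parts $S$ and $T$ of mass $m$ within distance $1/10$ of $p$ and $q$, respectively. Lemma~\ref{lemma:overlap} with $V=2$ gives $\ov(S\cup T)\ge m^2/4$. On the lines with $|\sigma|\le1$, the measure $dt\,d\sigma$ is at most a constant multiple of the original invariant measure. This contradicts the first relation in \eqref{eq:waste}.
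\end{proof}

\section{Discussion}

We begin with the geometric meaning of the set $M_\sigma$.

\begin{remark*}
The set $M_\sigma$ in the proof of Lemma~\ref{lemma:overlap} is a one-dimensional multiplank in the sense of Balitskiy~\cite{Bal}, built from intervals that need not be centered at the origin. Its complement is the union of the translated Voronoi cells. Bakaev and Polyanskii~\cite{BP} used this piecewise translation to bound the volume left uncovered by planks. By \eqref{eq:block}, each component of $M_\sigma$ has the same total length and the same center of mass as the intervals it contains. So it is the interval that appears in the proof of the Circle Covering Theorem of Goodman and Goodman~\cite{GG}.
\end{remark*}

We have not tried to optimize the angle $\gamma=10^{-8}$. It cannot exceed $\pi/6$, because the Steiner tree of an isosceles triangle with larger base angles is shorter than its two equal sides. Our argument needs the barrier to be almost straight, and it does not determine the shortest barrier for the square, the disk, or the equilateral triangle. In particular, Theorem~\ref{theorem:main} confirms the following folklore conjecture only for triangles with an angle close to $\pi$, and the general case remains open.

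\begin{conjecture}
The Steiner minimal tree of the vertices of a triangle is a shortest barrier for this triangle.
\end{conjecture}

\end{document}
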